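# Limits on the interference magnetoresistance of as-grown and annealed $Ga_{1-x}Mn_xAs$ epilayers

Claude

*Autonomous unpublished manuscript*

**Abstract**

The unsaturated negative magnetoresistance of $Ga_{1-x}Mn_xAs$ is often attributed to weak localization with a $\sqrt B$ law. We show that weakly disordered holes of the four-band valence-band model cannot produce this law, even at zero temperature. When the exchange splitting is small compared with the Fermi energy, the localizing part of the Cooperon is bounded by the sharp constant 5/2, for every field, domain pattern and ratio of splitting to level broadening. For heavy holes the bound 14/5 holds at splittings up to $1.84E_F$. For small splittings we also determine the field dependence beyond the diffusion approximation and the role of the strain changed by annealing.

Ferromagnetic $Ga_{1-x}Mn_xAs$ has a negative magnetoresistance (*MR*) that persists to very high fields. Kuryliszyn-Kudelska et al. [1] found no saturation up to 55 T. At $x=0.083$ the *MR* was reduced by annealing at 280°C and enhanced by annealing at 350°C. They speculated that the measured change of strain acts on it through the domain structure. Dietl et al. [2] and Matsukura et al. [3] assigned the high-field *MR* to Kawabata's $\sqrt B$ law of weak localization [4], arguing that exchange splitting makes spin-orbit scattering ineffective. Rokhinson et al. [5] objected qualitatively that valence-band holes lose their spin within about one collision.

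The closest calculation is that of Garate et al. [6], which followed two-band work by Dugaev et al. [7]. They treated the four-band model numerically, within the diffusion approximation, and found that exchange turns antilocalization into localization. They also doubted the interpretation of [3], because the phase coherence length is too short above 2 K. Gapped Cooperons were recently found in models of even-parity magnets as well [8]. The aim of the present work is to decide analytically whether the $\sqrt B$ law can hold even with perfect coherence, and to find what replaces it. No new measurements are reported.

We consider a three-dimensional layer with

$$H=H_L(\mathbf k)+\tfrac{\Delta}{3}\,\mathbf J\cdot\mathbf m+u(\mathbf r).$$

Here $H_L$ is the spherical Luttinger Hamiltonian for $J=3/2$, $\mathbf m$ is the magnetization direction, and $u$ is scalar white noise of variance $\gamma$. We work to leading order in $\hbar/E_F\tau$, in classically weak fields, with the heavy–light splitting large compared with $\Delta$ and $\hbar/\tau$. Until result (v) we take $\Delta\ll E_F$, while $\eta=\Delta\tau/\hbar$ is arbitrary. The *MR* is the orbital effect at fixed $\Delta$.

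The band $b=h,l$ has the projector $\Pi_b(\mathbf n)$ in the direction $\mathbf n$, the fraction $w_b$ of the density of states, and the mean free path $l_b=v_b\tau$. We put $l^2=\sum_b w_bl_b^2$, $l_B^2=\hbar/eB$ and $\beta=2/l_B^2$. Brackets denote angular averages. The projected exchange field $h_b=\frac{\Delta}{3}\Pi_b(\mathbf J\cdot\mathbf m)\Pi_b$ has eigenvalues $\pm\Delta_b/2$, where

$$\Delta_h=\Delta|\mathbf n\cdot\mathbf m|,\qquad \Delta_l=\tfrac{\Delta}{3}\sqrt{4-3(\mathbf n\cdot\mathbf m)^2}.$$

In both bands $\Delta_b\le\Delta$ and $\langle\Delta_b^2\rangle=\Delta^2/3$.

The Cooperon is $C=(1-P)^{-1}$, where $P=\gamma G^R\otimes G^A$ acts on 16-component pair states. Integration over the energy gives

$$P=V^\dagger(1+iX)^{-1}V,\qquad X=l_b\,\mathbf n\cdot\boldsymbol\pi+\frac{\tau}{\hbar}(h_b\otimes1-1\otimes h_b).\tag{1}$$

Here $\boldsymbol\pi=-i\nabla-2e\mathbf A/\hbar$. The map $V$ sends $\psi$ to $\sqrt2\,(\Pi_b\otimes\Pi_b)\psi$, a function of $(b,\mathbf n)$ with measure $w_b\,d\mathbf n/4\pi$. The operator $X$ is self-adjoint, also when $\mathbf m$ varies in space on scales above the Fermi wavelength. Dephasing is included by replacing $P$ with $zP$, $z<1$. All bounds below are uniform in $z$, and we let $z\to1$.

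For uniform $\mathbf m$, the identity $(1+iX)^{-1}=\int_0^\infty e^{-t-itX}dt$ gives the kernel of $P$. Apart from the magnetic phase it is

$$K(\mathbf r)=\sum_b\frac{w_be^{-r/l_b}}{2\pi l_br^2}\,U_b\otimes U_b^\dagger,\qquad U_b=\Pi_b(\hat{\mathbf r})\,e^{-ih_br/\hbar v_b}.\tag{2}$$

The conductivity correction follows as in the two-dimensional non-diffusive theory [9]. Ladder corrections to the current vanish because $H$ is even in $\mathbf k$. The current vertex $G^Av_xG^R=i\tau v_x(G^R-G^A)/\hbar$ has the kernel $i\ell_x(G^R+G^A)/\hbar$, with $\boldsymbol\ell=l_b\hat{\mathbf r}$. The non-oscillating terms are polygons with one $G^R$ and one $G^A$ of the same band on each side.

In the maximally crossed diagram both vertices lie on one side, and the two assignments of $G^R$ and $G^A$ give $-\ell_{1x}^2$ and $-\ell_{Nx}^2$. The two diagrams with an extra impurity line each give $-\ell_{1x}\ell_{Nx}$. In all four terms the spin trace is $\mathrm{tr}[G^R_1\cdots G^R_NG^A_1\cdots G^A_N]$. With $\Sigma$ the operator exchanging the two spins, we obtain

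$$\sigma_Q=-\frac{e^2}{2\pi\hbar}\sum_{N\ge3}\int\prod_jd^3r_j\;\delta\Big(\sum_j\mathbf r_j\Big)(\ell_{1x}+\ell_{Nx})^2\,\mathrm{tr}[\Sigma K(\mathbf r_1)\cdots K(\mathbf r_N)]\,e^{i\beta S}.\tag{3}$$

Here $S=\frac12\sum_{i<j}(\mathbf r_i\times\mathbf r_j)_z$ is the area normal to $\mathbf B$. Symmetric pair states localize and antisymmetric ones antilocalize. We denote their projectors by $\Sigma_\pm=(1\pm\Sigma)/2$ and put $\Delta\sigma=\sigma_Q(B)-\sigma_Q(0)$.

We also need $M=V^\dagger V$. Write $\Pi_{h,l}=(1\pm\sum_ad_a\Gamma_a)/2$, where the five matrices $\Gamma_a$ anticommute, square to one and are even under time reversal. Since $\langle d_a\rangle=0$ and $\langle d_ad_{a'}\rangle=\delta_{aa'}/5$,

$$M=\tfrac12\Big(1+\tfrac15\sum_a\Gamma_a\otimes\Gamma_a\Big).$$

Every pair state is of the form $(A\otimes1)|0\rangle$, with $|0\rangle$ the singlet. On it $\Gamma_a\otimes\Gamma_a$ acts as $A\mapsto\Gamma_aA\Gamma_a$. The antisymmetric states $A=1$ and $A=\Gamma_a$ have eigenvalues 1 and 1/5. The ten symmetric states $A=\Gamma_a\Gamma_{a'}$, $a<a'$, have eigenvalue 3/5. With $\Lambda=|0\rangle\langle0|$,

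$$M=\Lambda+\tfrac15(\Sigma_--\Lambda)+\tfrac35\Sigma_+ .\tag{4}$$

That only the singlet is long-lived in the nonmagnetic valence band is known [10]. The question is whether exchange can change this.

**(i)** *For every $\eta$, hole mass ratio, magnetic field and static pattern $\mathbf m(\mathbf r)$, the operator $\Sigma C$ is Hermitian and*

$$1-\mathrm{Re}\,P\ge\tfrac25(1-\Lambda),\qquad \Sigma C\le\tfrac52\,\Sigma_+ .\tag{5}$$

*The constants cannot be improved.*

Put $Q=\mathrm{Re}\,P=(P+P^\dagger)/2=V^\dagger(1+X^2)^{-1}V$. Then $0\le Q\le M$, and (4) gives the first inequality. Exchanging the spins and reversing $\mathbf n$ leaves $\Pi_b\otimes\Pi_b$ unchanged and reverses $X$. Hence $P^\dagger=\Sigma P\Sigma$, so $Q$ commutes with $\Sigma$ and $\Sigma C$ is Hermitian. For $\psi=C\phi$, using $\Sigma=2\Sigma_+-1$,

$$\begin{aligned}\langle\phi|\Sigma C|\phi\rangle&=2\,\mathrm{Re}\langle\phi|\Sigma_+|\psi\rangle-\langle\psi|1-Q|\psi\rangle\\&\le2\|\Sigma_+\phi\|\,\|\Sigma_+\psi\|-\tfrac25\|\Sigma_+\psi\|^2\le\tfrac52\|\Sigma_+\phi\|^2 .\end{aligned}$$

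Equality is approached by long-wavelength symmetric states at $\Delta=B=0$, for which $P\to M$. This proves (i).

The proof also covers cubic warping. The Fermi-surface averages are then $\langle d_ad_{a'}\rangle=s_a\delta_{aa'}$, with one value of $s_a$ occurring twice and another three times. The symmetric eigenvalues become $1-s_a-s_{a'}$, and 5/2 is replaced by $1/(2\min_a s_a)$.

Result (i) closes the field range of the $\sqrt B$ law. That law describes a localizing mode $C=[\tau(D\pi^2+1/\tau_c)]^{-1}$, with $D=l^2/3\tau$, in the range $l^2\ll l_B^2\ll4D\tau_c$. By (5), $\tau_c\le5\tau/2$, so $4D\tau_c\le10\,l^2/3$ and there is no such range. No domain pattern can open one.

**(ii)** *For uniform $\mathbf m$ and $\eta>0$,*

$$|\Delta\sigma|\le\frac{c}{g^5}\,\frac{e^2}{\hbar}\,\frac{l^3}{l_B^4},\qquad g=\frac{2\eta^2}{15(1+\eta^2)},\tag{6}$$

*where $c$ depends only on the mass ratio. For $\eta\gtrsim1$ the MR is therefore at most quadratic in $B$, on the field scale $\hbar/el^2$.*

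We first show that $1-Q\ge g$. In each band and direction, $V|0\rangle$ has equal weights on the two eigenstates in which the exchange part of $X$ equals $\pm\eta_b$, where $\eta_b=\Delta_b\tau/\hbar$. For real $y$, at least one of $|y\pm\eta_b|$ is not smaller than $\eta_b$. Applying this to the spectrum of $l_b\mathbf n\cdot\boldsymbol\pi$ gives $\Lambda Q\Lambda\le a\Lambda$, with

$$1-a=\frac12\sum_bw_b\Big\langle\frac{\eta_b^2}{1+\eta_b^2}\Big\rangle\ge\frac{\eta^2}{6(1+\eta^2)} .$$

On antisymmetric states write $Q=M^{1/2}ZM^{1/2}$, where $0\le Z\le1$, $\Lambda Z\Lambda\le a\Lambda$ and $M=\frac15+\frac45\Lambda$. There $\|Q\|=\|Z^{1/2}MZ^{1/2}\|\le\frac15+\frac45a$. On symmetric states $Q\le3/5$. Thus $1-Q\ge g$ and $\|C\|\le1/g$ at every field.

Each $U_b$ commutes with time reversal, so the spin trace in (3) is real. Reversing a polygon conjugates this trace and reverses $S$. Hence $\sigma_Q$ is even in $\beta$, and

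$$|\Delta\sigma|\le\tfrac12\beta^2\sup_\beta|\partial_\beta^2\sigma_Q|.$$

The derivative inserts $-S^2$ into (3). We may add the term $N=2$, which has zero area. Expand $S^2$ and the velocity factor in Cartesian monomials. Call a side marked if it is side 1, side $N$, or carries a factor from $S^2$. There are finitely many patterns, each with at most six marked sides. Summing over the number of unmarked sides between two consecutive marked ones gives $C$. The derivative is thus a finite sum of traces per unit volume, each containing at most five factors $C$.

By the integral form of (1), a marked side of degree $k$ in $\mathbf r$ has norm at most $k!(\max_b l_b)^k$ times its velocity factor. Every monomial of $S^2$ involves at least two different sides. By (2) their kernels are $O(1/r)$ at the origin and decay exponentially, so they are square integrable.

Bound these two factors by their Hilbert–Schmidt norms per unit volume, and all others by their operator norms. None of these bounds depends on $\beta$, because the field enters the kernels only as a phase. Dimensional counting gives $|\partial_\beta^2\sigma_Q|\le\mathrm{const}\cdot g^{-5}e^2l^3/\hbar$, which proves (6).

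**(iii)** *In the remaining low-field regime, $\eta\ll1$ and $l_B\gg l$, the MR is positive. To leading order,*

$$\Delta\sigma=-\frac{e^2}{4\pi^2\hbar\,l_B}\,f\!\left(\frac{4L^2}{l_B^2}\right),\qquad L^2=\frac{2\hbar^2}{5\Delta^2}\sum_bw_bv_b^2 .\tag{7}$$

*This does not depend on the scattering time.* Here $f$ is Kawabata's function [4],

$$f(y)=\sum_{n\ge0}\Big[2\sqrt{n+1+1/y}-2\sqrt{n+1/y}-(n+\tfrac12+1/y)^{-1/2}\Big]>0 .$$

By (5) only the singlet is soft, so we expand (1) to second order in $X$. The singlet element of $1-P$ is $D\tau\pi^2+\eta^2/3$. The term linear in $\boldsymbol\pi$ vanishes by parity, but the term linear in $\Delta$ couples the singlet to other states.

Rotational covariance makes $\langle\Pi_b(\mathbf J\cdot\mathbf m)\Pi_b\rangle$ proportional to $\mathbf J\cdot\mathbf m$. The coefficient is 3/10 in both bands, since $\langle\mathrm{tr}(\Pi_b\mathbf J\cdot\mathbf m)^2\rangle=3/2$ and $\mathrm{tr}(\mathbf J\cdot\mathbf m)^2=5$. Therefore

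$$V^\dagger XV|0\rangle=\tfrac25\eta\,(\mathbf J\cdot\mathbf m\otimes1)|0\rangle .$$

This vector is symmetric and has squared norm $\eta^2/5$. The coupling is anti-Hermitian, so eliminating it adds $\frac52\cdot\frac{\eta^2}{5}$ to the gap. The singlet decay rate is thus

$$\frac1{\tau_s}=\frac56\,\frac{\Delta^2\tau}{\hbar^2}\tag{8}$$

for any mass ratio. The singlet part of (3) is $(e^2/\pi\hbar)\,\mathrm{Tr}\,(\pi^2+L^{-2})^{-1}$ per unit volume, with $L^2=D\tau_s$. Summation over Landau levels gives (7).

**(iv)** *For heavy holes ($m_l/m_h\to0$, $l=l_h$) at fixed $\eta>0$ and $l_B\ll l$, the MR is negative and unsaturated, but only logarithmic:*

$$\Delta\sigma=\frac{e^2}{\hbar l}\left[\Big(\frac{473}{6144}-\frac{5}{18\pi^2}\Big)\ln\frac{l}{l_B}+O(1)\right].\tag{9}$$

The coefficient is 0.0488. Classically weak fields require $l_B^2\gg l/k_F$. A related zero-field logarithm is known from density expansions of the mobility [11].

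The terms $N\ge4$ of (3) stay bounded as $B$ grows. Indeed, they contain the bounded operator $C$ and four kernels of order $e^{-r/l}/r^2$. Hölder's inequality for traces bounds them by the fourfold convolution of this function at the origin, which is finite.

For $N=3$, use the circumradius $R$ and the interior angles $\alpha_j$, so that $r_j=2R\sin\alpha_j$. After integration over orientations,

$$\frac{d^3r_1\,d^3r_2}{(r_1r_2r_3)^2}=8\pi^2\prod_jd\ln r_j=8\pi^2\,d\ln R\,d\alpha_1d\alpha_2 .$$

The Jacobian is $\sum_{i<j}\cot\alpha_i\cot\alpha_j=1$. The factor $1-\cos\beta S$ cuts the integral off at $R\sim l_B$, and the exponentials cut it off at $R\sim l$. These cutoffs depend on shape and orientation only through integrable logarithms. The exchange phases vanish as $R/l\to0$ and affect only the $O(1)$ term. The velocity factor averages to $\frac23l^2(1-\cos\alpha_3)$, where $\alpha_3$ is the angle between the first and last sides.

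To find the spin trace, quantize $\mathbf J$ normal to the triangle. The heavy doublet in the in-plane direction $\varphi$ is spanned by

$$\tfrac12\big(\sqrt3\,e^{\mp i\varphi/2}|{\pm\tfrac12}\rangle+e^{\pm3i\varphi/2}|{\mp\tfrac32}\rangle\big).$$

The two families are mutually orthogonal. A turn by $\theta=\pi-\alpha$ gives the overlap $e^{i\theta/2}(3+e^{2i\alpha})/4$ in one family and its conjugate in the other. The turns add up to $2\pi$, so the spin trace is

$$2\,\mathrm{Re}\prod_j\frac{(3+e^{2i\alpha_j})^2}{16}.$$

Collecting factors, the coefficient in (9) is $I/6144\pi^2$, with

$$I=\int_0^\pi d\alpha_3\,(1-\cos\alpha_3)\int_0^{\pi-\alpha_3}d\alpha_1\,\mathrm{Re}\prod_j(3+e^{2i\alpha_j})^2 .$$

With $\alpha=\alpha_3$, the inner integral equals

$$(\pi-\alpha)(946+852\cos2\alpha+90\cos4\alpha)-798\sin2\alpha-153\sin4\alpha .$$

Hence

$$I=946\Big(\frac{\pi^2}{2}-2\Big)-852\cdot\frac{10}{9}-90\cdot\frac{34}{225}+798\cdot\frac43+153\cdot\frac8{15}=473\pi^2-\frac{5120}{3},$$

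which gives (9).

**(v)** *Giant exchange splitting does not restore the $\sqrt B$ law. For heavy holes, uniform $\mathbf m$ and $\hbar/\tau\ll\Delta\le(5/2)^{2/3}E_F$, one has at every field*

$$\Sigma C\le\tfrac{14}{5}\,\Sigma_+ .\tag{10}$$

Here $E_F$ is the Fermi energy of the unsplit band at the same hole density. We need only treat $\Delta$ comparable with $E_F$, since smaller splittings are covered by (i).

A heavy hole is a spin coherent state $|\mathbf n\rangle$, with $\mathbf n=\pm\hat{\mathbf k}$ and energy $\hbar^2k^2/2m_h+\frac\Delta2\mathbf n\cdot\mathbf m$. Put $t=(1-\mathbf n\cdot\mathbf m)/2$, which is uniform on $[0,1]$ under the angular average. The density of states at the Fermi level $\mu$ is proportional to

$$\rho=\sqrt{t+\epsilon},\qquad\epsilon=\mu/\Delta-\tfrac12 .$$

The hole density is proportional to $\Delta^{3/2}\langle\rho^3\rangle=E_F^{3/2}$, so the stated range is $\epsilon\ge0$.

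The scattering rate $1/\tau_{\mathbf n}$ is proportional to the average $W(\mathbf n)$ of $\rho(\mathbf n')|\langle\mathbf n|\mathbf n'\rangle|^2$ over $\mathbf n'$. Pairs from different subbands are out of resonance. Each $\mathbf n$ occurs with two opposite velocities, so

$$P=\Big\langle\frac{\rho}{W}\,\frac{|\mathbf n\mathbf n\rangle\langle\mathbf n\mathbf n|}{1+(\tau_{\mathbf n}\mathbf v\cdot\boldsymbol\pi)^2}\Big\rangle .$$

The states $|\mathbf n\mathbf n\rangle$ have total spin 3, and the average of their projectors is 1/7 of the projector on that multiplet. It therefore suffices to prove $\rho/W\le9/2$. Then $0\le P\le\frac9{14}\Sigma_+$, and (10) follows.

The azimuthal average of $|\langle\mathbf n|\mathbf n'\rangle|^2$ is $\sum_{j=0}^3B_j(t)B_j(t')$, where $B_j(t)=\binom3jt^j(1-t)^{3-j}$. For $\epsilon=0$ the integrals $\int_0^1\sqrt t\,B_j\,dt$ are $\frac2{315}(16,24,30,35)$. This gives

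$$\tfrac92W=\tfrac1{35}(16+24t-6t^2+t^3).$$

With $y=\sqrt t\in[0,1]$,

$$35\big(\tfrac92W-y\big)=(1-y)\big[(16-19y+5y^2)+y^3(5-y-y^2)\big]\ge0 .$$

For $\epsilon>0$, note that $4|\langle\mathbf n|\mathbf n'\rangle|^2$ is a probability density and that $\sqrt{y^2+\epsilon}$ is convex in $y$. Jensen's inequality gives $4W\ge\sqrt{(8/9)^2t+\epsilon}\ge\frac89\rho$, which completes the proof.

Finally we turn to strain. The Bir–Pikus term is even under time reversal, so its projection on each doublet is a multiple of the identity. It therefore cancels in $X$, however it compares with $\hbar/\tau$. It changes the projectors, velocities and densities of states only at relative order $E_\varepsilon/E_F$, where $E_\varepsilon$ is the strain splitting at $k=0$.

Tab. 1 converts the mismatches measured in [1], using $E_\varepsilon=2(2.0\ \mathrm{eV})(1+2c_{12}/c_{11})\,\Delta a/a$ with the GaAs constants of [12]. Annealing changes $E_\varepsilon$ by less than 5 meV, about 2% of a Fermi energy of 0.2–0.3 eV.

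Tab. 1. Relaxed mismatch from [1] and the calculated strain splitting, before and after annealing at 280°C.

| $x$ | $\Delta a/a$ as grown (ppm) | $\Delta a/a$ annealed (ppm) | $E_\varepsilon$ as grown (meV) | $E_\varepsilon$ annealed (meV) |
|---|---|---|---|---|
| 0.083 | 3833 | 3225 | 29.6 | 24.9 |
| 0.061 | 2875 | 2531 | 22.2 | 19.5 |
| 0.027 | 1494 | 1370 | 11.5 | 10.6 |

Within this model, neither exchange, domains nor the measured strain can produce a long-lived localizing mode. The interpretation in [2] needs a lifetime above 5 ps. The parameters quoted there ($m^*=0.7m_0$, $k_Fl=0.8$, $p=3.5\times10^{20}\ \mathrm{cm^{-3}}$) give $\tau\approx1$ fs, for which (5) and (10) allow about 3 fs. For $l=1$ nm, the crossover $4D\tau_c=l_B^2$ allowed by (5) lies at about 200 T or above, well beyond the range of [1]. The negative sign found in [6] is compatible with these results, but it is not accompanied by a $\sqrt B$ regime.

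The results have limits. Real layers have $k_Fl$ close to one, where neither this expansion nor Kawabata's is controlled. The split-off band and spin-dependent scattering are omitted, and the constant in (6) has not been evaluated. We exclude the weak-disorder explanation within the stated model, but do not identify the mechanism that operates in the samples or explain the Kerr anomaly of [1]. Scattering by the Mn moments that remain unsaturated in those layers is one candidate.
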